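\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\def\symff{{\rm SYM}_{4,4}}
\def\symod{{\rm SYM}_{1,{\cal D}}}
\def\Tr{{\rm Tr}}
\def\eps{\epsilon}
\def\sumint{\sum\!\!\!\!\!\!\!\int}
\newcommand{\pole}[1]{\Big[\!\!\Big[#1\Big]\!\!\Big]}

\begin{document}
\title{${\cal N}=4$ supersymmetric Yang-Mills thermodynamics to order $\lambda^3\log\lambda$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The free energy density of hot ${\cal N}=4$ supersymmetric Yang-Mills theory has been calculated through order $\lambda^{5/2}$ in the 't~Hooft coupling. We use effective field theory to obtain the next term, of order $\lambda^3\log\lambda$, which is the last one before nonperturbative input is needed. With $x=\lambda/\pi^2$, its contribution to ${\cal F}/{\cal F}_{\rm ideal}$ is $\big(\frac{12445}{65536}\pi^2-\frac{2795}{1024}-\frac18\log2\big)x^3\log x$ for any number of colors. The main ingredient is the four-loop vacuum divergence of three-dimensional Yang-Mills theory with $n$ adjoint scalars and a commutator potential. We find it in closed form by calculating the diagrams with quartic scalar vertices or several scalar loops, and fixing the others from the known cases $n=0,1$. We also give the corresponding term in the pure ${\cal N}=1$ and ${\cal N}=2$ theories, and discuss two differences from earlier results at lower orders.
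\end{abstract}

\section{INTRODUCTION}

The free energy of ${\cal N}=4$ supersymmetric Yang-Mills theory in four dimensions ($\symff$) can be studied at both ends of the range of couplings. Holography gives it at strong coupling and large $N_c$~\cite{GKT}, and at weak coupling it has an expansion of the same type as in QCD. The terms through order $\lambda^{3/2}$ were found in Refs.~\cite{early}. The order $\lambda^2$ was obtained by resummation~\cite{DST} and by effective field theory (EFT)~\cite{ADST}. Carrington, Kunstatter and Tantary recently reached order $\lambda^{5/2}$~\cite{CKT}, and Tantary and Du reached the same order in the pure ${\cal N}=1$ and ${\cal N}=2$ theories~\cite{TD}.

The constant at order $\lambda^3$ is nonperturbative~\cite{Linde}, but the logarithm at this order is not. In QCD it was calculated by Kajantie, Laine, Rummukainen and Schr\"oder~\cite{KLRS1,KLRS2} in the EFT framework of Braaten and Nieto~\cite{BN}. Here we follow their strategy to obtain the $\lambda^3\log\lambda$ term in $\symff$. Their four-loop result is for one adjoint scalar, whereas the EFT of $\symff$ has seven scalars that interact with one another. We calculate the additional diagrams analytically.

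\section{SUPERSYMMETRIC YANG-MILLS THEORY}

We start from ${\cal N}=1$ Yang-Mills theory in ${\cal D}$ dimensions ($\symod$) with gauge group $SU(N_c)$,
\begin{equation}
{\cal L}=\Tr\Big[-\tfrac12G_{MN}G^{MN}+2i\bar\psi\Gamma^MD_M\psi\Big],
\end{equation}
and let the fields depend on four coordinates. The choice ${\cal D}=10$ gives $\symff$, while ${\cal D}=6$ and $4$ give the pure ${\cal N}=2$ and ${\cal N}=1$ theories. We write
\begin{equation}
\nu={\cal D}-2,\qquad \lambda=g^2N_c,\qquad x=\frac{\lambda}{\pi^2},\qquad d_A=N_c^2-1,\qquad {\cal F}_{\rm ideal}=-\frac{\nu d_A\pi^2T^4}{48}.
\end{equation}
We use regularization by dimensional reduction (RDR)~\cite{Siegel}, in which ${\cal D}$ is fixed and spatial momenta have $d=3-2\eps$ components. The scale of modified minimal subtraction is $\Lambda$.

\section{DIMENSIONAL REDUCTION AND EFT TECHNIQUE}

Integrating out the scale $T$ gives ${\cal F}=T(f_E+f_M)$. Here $f_E$ multiplies the unit operator and $f_M$ is the vacuum energy density of the three-dimensional electric theory (ESYM). We combine $A_0$ and the scalars into $n={\cal D}-3$ adjoint fields $\phi_I$, so that
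\begin{equation}
{\cal L}_{\rm ESYM}=\tfrac12\Tr\,G_{ij}^2+\sum_I\Tr\big[(D_i\phi_I)^2+m_I^2\phi_I^2\big]+\tfrac12g_E^2\sum_{I,J}\Tr\big(i[\phi_I,\phi_J]\big)^2+\delta{\cal L},
\label{esym}
\end{equation}
up to gauge fixing. The mass $m_I$ is $m_E$ for $A_0$ and $m_S$ for the other fields. We abbreviate $\hat g^2=g_E^2N_c$.

A rotation by $\pi$ in ${\cal D}$ dimensions can reverse any one $\phi_I$ together with one spatial coordinate. This excludes cubic potentials and a Chern-Simons term. Thus $\delta{\cal L}$ consists of quartic terms of order $\lambda^2T$ and operators of higher dimension. The former enter at order $\lambda^3$ only through a product of two one-loop tadpoles, which has no logarithm. The latter enter at order $\lambda^{7/2}$ or beyond.

The $\lambda^3\log\lambda$ term therefore has three sources. These are the corrections to $g_E^2$ and $m_I^2$ in the two-loop logarithm, the four-loop logarithm between the scales $T$ and $\sqrt\lambda T$, and the four-loop logarithm between $\sqrt\lambda T$ and $\lambda T$.

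\section{PARAMETERS OF THE EFFECTIVE THEORY}

\subsection{Coefficient of unit operator}

We show in Sec.~\ref{sec:c} that the masses in Eq.~(\ref{esym}) need no counterterm. The vacuum counterterm then has only simple poles,
\begin{equation}
\delta f_E=-d_A\Big[\frac{\hat g^2}{(4\pi)^2}\frac{\sum_Im_I^2}{4\eps}+\frac{\hat g^6}{(4\pi)^4}\frac{c(n)}{8\eps}\Big],
\label{dfE}
\end{equation}
which defines $c(n)$. At $\Lambda\sim T$ the renormalized $f_E$ is a power series in $\lambda$, so its four-loop term is not needed.

In RDR there are $2\eps$ further scalars of mass $m_S$. Since the poles are simple, they do not affect the logarithms. They do contribute a constant through Eq.~(\ref{dfE}), as Ref.~\cite{TD} pointed out in the ${\cal N}=1,2$ theories. In $\symff$ they add $\frac3{16}x^2{\cal F}_{\rm ideal}$ to the $T\delta f_E$ of Ref.~\cite{ADST}. The constant $\frac{39}{16}$ in the $f_E$ of that reference then becomes $\frac94$:
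\begin{equation}
\frac{Tf_E}{{\cal F}_{\rm ideal}}=1-\frac32x+\Big[3\log\frac{\Lambda}{4\pi T}+\frac94+\frac32\gamma_E+\frac32\frac{\zeta'(-1)}{\zeta(-1)}-\frac12\log2\Big]x^2+{\cal O}(x^3).
\label{fE}
\end{equation}

\subsection{Mass parameters}

We match in background Feynman gauge~\cite{bg} with massless propagators. In terms of the $\ell$-loop static self-energies $\Pi_\ell(k^2)$, the pole of the propagator gives
\begin{equation}
m^2=\Pi_1(0)\big[1-\Pi_1'(0)\big]+\Pi_2(0).
\label{match}
\end{equation}
Let $b_j$ and $f_j$ be the bosonic and fermionic sum-integrals of $1/P^{2j}$, and let $\tau_j=b_j-f_j$. Up to ${\cal O}(\eps)$,
\begin{equation}
\tau_1=\frac{T^2}8,\qquad \tau_2=-\frac{4\log2}{(4\pi)^2},\qquad b_2=\frac{1}{(4\pi)^2}\Big(\frac1\eps+2L\Big),\qquad L=\log\frac{\Lambda e^{\gamma_E}}{4\pi T}.
\end{equation}

The kinetic operators of the gluon and ghost, and the square of the Dirac operator, equal $-D^2$ plus a spin term. Expanding their determinants to second order in the background gives
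\begin{align}
\Pi_{1,MN}(K)&=\lambda\Big\{\frac\nu2\big(\bar\Pi^b_{MN}-\bar\Pi^f_{MN}\big)-(K^2\delta_{MN}-K_MK_N)\Big(4J^b-\frac\nu2J^f\Big)\Big\},\\
\bar\Pi_{MN}&=\sumint_P\Big[\frac{2\delta_{MN}}{P^2}-\frac{(2P+K)_M(2P+K)_N}{P^2(P+K)^2}\Big],\qquad J=\sumint_P\frac1{P^2(P+K)^2},\nonumber
\end{align}
where $b$ and $f$ label the statistics of $P$. For the electric ($E$), scalar ($S$) and transverse ($T$) components this yields
\begin{equation}
\begin{aligned}
\Pi_1^E(0)&=\lambda\nu(d-1)\tau_1,&\Pi_1^{E\prime}(0)&=\Pi_1^{S\prime}(0)+\tfrac16\lambda\nu(4-d)\tau_2,\\
\Pi_1^S(0)&=\lambda\nu\tau_1,&\Pi_1^{S\prime}(0)&=\lambda\big(\tfrac\nu2f_2-4b_2\big),\\
\Pi_1^T(0)&=0,&\Pi_1^{T\prime}(0)&=\Pi_1^{S\prime}(0)+\tfrac16\lambda\nu\tau_2 .
\end{aligned}
\label{oneloop}
\end{equation}

We obtain $\Pi_2(0)$ from the potential of a constant background $A_M$ in the Cartan subalgebra, as is done for the Polyakov loop~\cite{KA}. The background shifts the ${\cal D}$-dimensional momentum of a line of color $a$ by its charge $\mu_a$, with $\sum_a\mu_a^2=\lambda A^cA^c$. The shifted momenta are conserved at each vertex. The numerators of the two-loop diagrams are scalar products of these momenta and cancel against propagators just as they do at zero background, where the sum is $d_A\lambda\nu^2\tau_1^2/4$~\cite{ADST}. Hence
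\begin{equation}
V_2=\frac{g^2\nu^2}4\sum_{abc}|f^{abc}|^2\,\tau_1(\mu_a)\tau_1(\mu_b),
\end{equation}
where $\tau_1(\mu)$ is $\tau_1$ with $P\to P+\mu$. Its term of order $\mu^2$ is $-\tau_2\mu^2$ in a scalar direction and $(3-d)\tau_2\mu^2$ in the time direction. Therefore
\begin{equation}
\Pi_2^S(0)=-\lambda^2\nu^2\tau_1\tau_2,\qquad \Pi_2^E(0)=(3-d)\lambda^2\nu^2\tau_1\tau_2 .
\end{equation}
The pole in Eq.~(\ref{match}) is proportional to $8-\nu$ and is removed by coupling renormalization. We find
\begin{equation}
\begin{aligned}
m_E^2&=\frac{\nu\lambda T^2}4\Big\{1+\frac x{16}\Big[(8-\nu)L-\frac{4\nu}3\log2\Big]\Big\},\\
m_S^2&=\frac{\nu\lambda T^2}8\Big\{1+\frac x{16}\Big[(8-\nu)L+2\nu\log2\Big]\Big\}.
\end{aligned}
\label{masses}
\end{equation}
Two-loop mass parameters for ${\cal N}=2$ were previously calculated in Ref.~\cite{TD}.

\subsection{Coupling constants}

The quartic couplings are needed only at tree level. Background gauge invariance gives the gauge coupling as
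\begin{equation}
g_E^2=g^2T\big[1-\Pi_1^{T\prime}(0)\big]=g^2T\Big\{1+\frac x{16}\Big[(8-\nu)L-\frac{4\nu}3\log2\Big]\Big\}.
\label{gE}
\end{equation}
As a check, set $\nu=2$ and substitute $g^2=g^2_{\overline{\rm MS}}(1+x/48)$~\cite{MV}. The square brackets in $m_E^2$ and $g_E^2$ both become $6L+\frac13-\frac83\log2$. These are the QCD values~\cite{BN,KLRS1} for one adjoint Majorana fermion.

\section{CALCULATIONS IN THE EFFECTIVE FIELD THEORY}

\subsection{Extraction of the four-loop divergence}

In Secs.~5.1--5.5 we use Feynman gauge, set $g_E=N_c=1$ in color factors and omit the overall $d_A$. We denote by $[\![X]\!]$ the coefficient of $1/[8\eps(4\pi)^4]$ in the ultraviolet divergence of $X$ after minimal subtraction of its subdivergences. Then $c(n)$ is the sum of $[\![X]\!]$ over the four-loop vacuum diagrams.

These divergences do not depend on the masses or on the infrared regulator~\cite{Vlad}. We therefore use massless propagators and cut off suitable momenta from below. The only subgraphs with ultraviolet poles at $d=3$ are two-loop self-energies. A diagram with a one-loop tadpole factor does not contribute. A product of two two-loop tadpoles, one of them scalar, has a pure double pole and does not contribute either.

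For two-loop subgraphs with external momentum $q$ we set $q^2=1$ and define
\begin{equation}
\langle N\rangle=\int_{k,l}\frac N{D_1D_2D_3D_4D_5},\qquad (D_1,\dots,D_5)=\big(k^2,\,l^2,\,(k-q)^2,\,(l-q)^2,\,(k-l)^2\big).
\end{equation}
The massless bubble and sunset are
\begin{equation}
B(q)=\frac{\Gamma(2-\frac d2)\Gamma(\frac d2-1)^2}{(4\pi)^{d/2}\Gamma(d-2)}q^{d-4},\qquad
S(q)=\frac{\Gamma(3-d)\Gamma(\frac d2-1)^3}{(4\pi)^d\Gamma(\frac{3d}2-3)}q^{2d-6}.
\label{BS}
\end{equation}
The one-loop formula for $M_j=\int_kB(k)k^{2j}/D_3$, and integration by parts~\cite{CT} for $K=\langle1\rangle$, give
\begin{equation}
\begin{gathered}
M_1=\frac S3,\qquad M_0=S,\qquad U\equiv M_{-1}=\frac{3d-8}{d-4}S,\qquad M_{-2}=\frac{3d-10}{d-6}U,\\
K=\frac{2(3d-8)(3d-10)}{(d-4)^2}S-\frac{2(d-3)}{d-4}B^2 .
\end{gathered}
\end{equation}
Let $P_{ij}(q)$ be the transverse projector and $k_T=P(q)k$. Writing scalar products in terms of the $D_j$, we get
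\begin{equation}
R\equiv\int_k\frac{4k_T^2B(k)}{D_1D_3}=-\frac{4(d-1)}{3(d-4)}S,\qquad K_T\equiv\langle4k_T\!\cdot l_T\rangle=4U+2S-2B^2-K .
\end{equation}

By Eq.~(\ref{BS}), $\int_qB/q^2=\rho\int dq\,q^{-1-4\eps}$ and $S=\rho\,[1+4\eps+{\cal O}(\eps^2)]q^{-4\eps}/(4\eps)$, with the same function $\rho(\eps)$ and $\rho_0=\rho(0)=(4\pi)^{-2}$. Suppose that the only divergent subgraph equals $h(d)S$ and has no infrared pole. Subtracting its pole and integrating against $B/q^2$ over $q>1$ gives
$h(d)\rho^2(1+4\eps)/(32\eps^2)-h(3)\rho\rho_0/(16\eps^2)$. Since $B=1/(8q)$ at $d=3$, we obtain the rule
\begin{equation}
\pole{\int_q\frac{B}{q^2}\big[h(d)S+j\,q^2B^2\big]}=h(3)-\frac12h'(3)+\frac{\pi^2}4j .
\label{rule}
\end{equation}

\subsection{Triangle subgraphs}

Two classes of diagrams have no subdivergences and contain the square of a scalar triangle. With $p_1+p_2+p_3=0$, the relevant tensors are
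\begin{align}
W_{ij}&=\int_k\frac{(2k+p_1)_i(2k-p_2)_j}{k^2(k+p_1)^2(k-p_2)^2}-\delta_{ij}B(p_3),\\
t_{ijm}&=\int_k\frac{(2k-p_1)_i(2k+p_3-p_1)_j(2k+p_3)_m}{k^2(k+p_3)^2(k-p_1)^2}.
\end{align}
Here we need them only at $d=3$. Let $a_i=|p_i|$, $s=a_1+a_2+a_3$ and $\Delta=\alpha_1\alpha_2a_3^2+{\rm cyclic}$, where the $\alpha_i$ are Feynman parameters. The Bessel-function representation of triangle integrals~\cite{BMS} reduces to exponentials:
\begin{equation}
\int\frac{d\alpha}{\sqrt\Delta}=\pi\int_0^\infty\! dz\,e^{-sz}=\frac\pi s,\qquad
\int\frac{d\alpha\,\alpha_3}{\sqrt\Delta}=\frac\pi4\int_0^\infty\! dz\,(1+a_3z)e^{-sz}=\frac{\pi(s+a_3)}{4s^2}.
\end{equation}
Differentiating with respect to $a_3$ gives $\int d\alpha\,\alpha_1\alpha_2\Delta^{-3/2}=\pi/(a_3s^2)$ and $\int d\alpha\,\alpha_1\alpha_2\alpha_3\Delta^{-3/2}=\pi/(2s^3)$.

We scale to $s=2$ and define $u_i=1-a_i$, $\sigma_2=a_1a_2+a_2a_3+a_3a_1$ and $\sigma_3=a_1a_2a_3$. The momenta form a triangle with angles $\theta_i$ and area ${\cal A}=\sqrt{u_1u_2u_3}$. Leg $i$ has two transverse polarizations, the normal $\perp$ to the plane of the triangle and the inward normal $e_i$ to side $i$. In terms of the shifted loop momentum $\ell$, its vertex factor has the components $2\ell_\perp$ and $4{\cal A}\alpha_i/a_i+2\ell\cdot e_i$. Using $e_1\cdot e_2=-\cos\theta_3=2u_1u_2/(a_1a_2)-1$, we find that the nonzero transverse components are, up to permutations of the legs of $t$,
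\begin{equation}
\begin{gathered}
W_{ee}=-W_{\perp\perp}=\frac{u_3}{8a_3},\qquad t_{\perp\perp e}=\frac{\cal A}{16}\Big(1+\frac2{a_3}\Big),\\
t_{eee}=\frac{{\cal A}^3}{4\sigma_3}-\frac{\cal A}{16}\sum_i\Big(1+\frac2{a_i}\Big)\cos\theta_i=\frac{{\cal A}\,(2\sigma_2-4-\sigma_3)}{16\sigma_3}.
\end{gathered}
\end{equation}

The tensor $W$ is transverse, while $p_{1i}t_{ijm}=[a_3P_{jm}(p_3)-a_2P_{jm}(p_2)]/16$. The longitudinal components thus add
$\sum_{\rm cyc}[(a_2-a_3)^2(1+\cos^2\theta_1)+a_3^2\sin^2\theta_1]/(256a_1^2)$ to $t^2=t_{ijm}t_{ijm}$. With $\sin\theta_1=2{\cal A}a_1/\sigma_3$, the total is
\begin{equation}
128\,t^2=\sum_{\rm cyc}\frac{(a_2-a_3)^2}{a_1^2}+\frac{2{\cal A}^2(2\sigma_2^2-2\sigma_3+\sigma_3^2)}{\sigma_3^2}
=3-4\sum_{\rm cyc}\frac{u_2u_3}{a_1}+\frac{12{\cal A}^2}{\sigma_3}+2{\cal A}^2 .
\end{equation}

Since $d^3p_1d^3p_2=8\pi^2\sigma_3\,da_1da_2da_3$, a four-loop integrand $F$ of degree $-6$ has $[\![\int_{p_1,p_2}F]\!]=64\int_u\sigma_3F$. Here $\int_u=\int du_1du_2$ runs over $u_i>0$ with $\sum_iu_i=1$. At fixed $u_1=u$ we have $u_2u_3=a_2a_3-u$ and
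\begin{equation}
\int\frac{du_2}{a_2a_3}=-\frac{2\log u}{1+u},\qquad \int\frac{du_2}{(a_2a_3)^2}=\frac{2(1-u)}{u(1+u)^2}-\frac{4\log u}{(1+u)^3}.
\end{equation}
Together with $2/\sigma_3=\sum_{\rm cyc}1/(a_2a_3)$, these give
\begin{equation}
\int_u\frac1{\sigma_3}\Big\{1,\ u_3^2,\ {\cal A}^2,\ \frac{u_2u_3}{a_1},\ \frac{{\cal A}^2}{\sigma_3}\Big\}
=\Big\{\frac{\pi^2}4,\ \frac{\pi^2}4-2,\ \frac52-\frac{\pi^2}4,\ \frac{\pi^2}8-1,\ \frac34-\frac{\pi^2}{16}\Big\}.
\end{equation}
We conclude that
\begin{equation}
\pole{\int_{p_1,p_2}\frac{W_{ij}W_{ij}}{p_1^2p_2^2}}=\frac{\pi^2}2-4,\qquad
\pole{\int_{p_1,p_2}\frac{t^2}{p_1^2p_2^2p_3^2}}=13-\pi^2 .
\label{tri}
\end{equation}

\subsection{Diagrams with quartic scalar vertices}

Write the potential as $\kappa_{\alpha\beta\gamma\delta}\phi_\alpha\phi_\beta\phi_\gamma\phi_\delta/4!$, and regard $\kappa$ as a matrix acting on pairs of indices.

With three quartic vertices, the only contribution is the ring $\frac1{48}\Tr\kappa^3\int_qB^3$.

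With two vertices, a gluon is added to the basketball $-\frac1{48}\Tr\kappa^2\int_qB^2$. It can change any of the four propagators by $2B(k)/k^2$, or it can join two lines. In the second case the numerator is $D_1+D_2+D_3+D_4-D_5-2q^2$, and color conservation gives $-\sum_{\alpha<\beta}T_\alpha\cdot T_\beta=2$. The sum is
\begin{equation}
-\frac{\Tr\kappa^2}{24}\Big[4\int_k\frac{BS}{k^2}+\int_qB\,\big(4U-B^2-2q^2K\big)\Big].
\end{equation}
The second integral has $h=-8(d-3)(3d-8)/(d-4)^2$ and $j=-1$. By Eq.~(\ref{rule}) the square bracket contributes $4+4-\pi^2/4$.

With one vertex, the two scalar loops that meet at it exchange two gluons. A loop that emits a single gluon vanishes by color symmetry. This gives $\frac14\kappa_{TT}\int W_{ij}W_{ij}/(p_1^2p_2^2)$, where $\kappa_{TT}=\frac14\kappa_{\alpha\beta\gamma\delta}\{T^a,T^b\}_{\alpha\beta}\{T^a,T^b\}_{\gamma\delta}$. The three cases add up to
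\begin{equation}
c_\kappa=\frac{\pi^2}{192}\Tr\kappa^3+\Big(\frac{\pi^2}{96}-\frac13\Big)\Tr\kappa^2+\Big(\frac{\pi^2}8-1\Big)\kappa_{TT}.
\label{ckgen}
\end{equation}

For the commutator potential, let $X_{ab,cd}=f^{ace}f^{bde}$ act on symmetric color tensors. Per $d_A$, it has $\Tr X^2=\frac34$ and $\Tr X^3=\frac18$. Its contraction with two factors of $\frac12\{T^a,T^b\}$ is also $\frac18$. The matrix $\kappa$ equals $2(n-1)X$ on the $O(n)$ singlet and $-2X$ on symmetric traceless pairs. On antisymmetric pairs it equals $3$ in the color adjoint and vanishes otherwise. Thus
\begin{equation}
\Tr\kappa^2=9n(n-1),\qquad \Tr\kappa^3=n(n-1)(n+11),\qquad \kappa_{TT}=\tfrac14n(n-1),
\end{equation}
and
\begin{equation}
c_\kappa(n)=n(n-1)\Big[\frac{(n+35)\pi^2}{192}-\frac{13}4\Big].
\label{ck}
\end{equation}

\subsection{Diagrams without quartic scalar vertices}

The remaining diagrams give $c_0+c_1n+c_2n^2+c_3n^3$, where the power of $n$ counts scalar loops. We calculate $c_2$ and $c_3$. A scalar loop changes the gluon propagator by
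\begin{equation}
\delta D_{ij}(q)=-\frac{nB(q)}{2(d-1)q^2}P_{ij}(q).
\end{equation}
It changes the three-gluon vertex $V_{ijm}=\delta_{ij}(p_1-p_2)_m+{\rm cyclic}$ to $V+\frac n2t$. The two-loop vacuum diagram built from $V$ is $-\frac1{12}\int V^2/(p_1^2p_2^2p_3^2)$. In a diagram with two scalar loops, the numbers of gluon legs on the loops are $(2,2)$, $(3,2)$, $(4,2)$ or $(3,3)$. A diagram with three scalar loops is a ring. This leaves four classes.

\paragraph{(a) Rings.} At $d=3$ the one-loop gluon self-energy is $\frac14(n-7)q^2BP_{ij}$, so the rings give $(n-7)^3\int_qB^3/192$. The terms with at least two scalar loops contribute
\begin{equation}
c_{(a)}=\frac{\pi^2}{768}(n^3-21n^2).
\end{equation}

\paragraph{(b) Type $(3,3)$.} This diagram is $-\frac{n^2}{48}\int t^2/(p_1^2p_2^2p_3^2)$, and Eq.~(\ref{tri}) gives
\begin{equation}
c_{(b)}=\frac{\pi^2-13}{48}n^2 .
\end{equation}

\paragraph{(c) Types $(4,2)$ and $(3,2)$.} These equal $\frac12\int_q\delta D_{ij}\Pi_{ij}$, where the two-loop self-energy $\Pi_{ij}$ contains a scalar loop with four or three gluon legs. For four legs, expanding $\frac n2\Tr\log(-D^2)$ and contracting two of the gluons gives
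\begin{equation}
\frac1nP_{ij}\Pi^{(4)}_{ij}=-2R+\frac94R-\frac32(d-1)S-\frac12(R-K_T).
\label{pi4}
\end{equation}
The terms come, in order, from the scalar self-energy insertion, one seagull vertex, two seagull vertices, and a gluon exchanged across the loop. Crossed contractions have relative color factor $\frac12$. We used $\int_p(2k+p)/[p^2(k+p)^2]=\frac32kB(k)$, and the fact that $\langle4k_T\!\cdot l_T\,D_j\rangle$ is $R/2$ for $j\le4$ and zero for $j=5$.

For three legs, the contraction of $V$ with $t$ gives $P_{ij}\Pi^{(3)}_{ij}=-\frac n2\langle N\rangle$, where
\begin{equation}
N=4k_T^2\,(2+2D_5-D_1-D_3)+2k_T\!\cdot l_T\,(2D_5+3D_1+3D_3-D_2-D_4-3).
\end{equation}
The additional integrals are $\langle4k_T^2\rangle=3U+S-K$, $\langle4k_T^2D_5\rangle=-B^2$ and $\langle4k_T^2D_{1,3}\rangle=\frac{d}{4(d-1)}R-S$. Therefore
\begin{equation}
\langle N\rangle=B^2-\frac K2+\frac{d-8}{3(d-4)}S .
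\label{pi3}
\end{equation}

The factors of $k_T$ remove the infrared poles of these subgraphs. A gluon exchange $\delta D$ on a scalar line has no ultraviolet pole, because $\delta D$ is transverse. Hence Eq.~(\ref{rule}) applies to $P_{ij}\Pi_{ij}/[n(d-1)]$, with prefactor $-n^2/4$. Equations~(\ref{pi4}) and~(\ref{pi3}) give $j=-\frac34$ and
\begin{equation}
h(d)=\frac1{d-1}\Big[\frac{37d-90}{6(d-4)}-\frac{3d-5}2-\frac{(3d-8)(3d-10)}{2(d-4)^2}\Big].
\end{equation}
Since $h(3)=-\frac52$ and $h'(3)=-\frac{23}6$,
\begin{equation}
c_{(c)}=\Big(\frac7{48}+\frac{3\pi^2}{64}\Big)n^2 .
\end{equation}

\paragraph{(d) Type $(2,2)$ on different lines.} Let the two lines carry momenta $p$ and $q$ at an angle $\theta$, and let $r=p+q$. Including the four-gluon vertex, the contribution is $-\frac{n^2}8\int_q(B/q^2)\,Y(q)$, where
\begin{equation}
Y=\frac1{2(d-1)^2}\int_p\frac{B(p)}{p^2}\Big\{\frac{p^2+q^2}{r^2}\big[2(d-1)+(4d-6)\sin^2\theta\big]-(d-1-\sin^2\theta)-\frac{(d-1)^3}d\Big\}.
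\label{Ydef}
\end{equation}
Without a cutoff, and at $q^2=1$,
\begin{equation}
Y=\frac{M_0+M_{-1}}{d-1}-\frac{(2d-3)(M_1-M_0-M_{-1}+M_{-2})}{4(d-1)^2}
=\frac{4(d-3)(d-15)\,S}{3(d-1)(d-4)(d-6)}\ \to\ \frac43\rho_0 .
\label{Y}
\end{equation}

This finite value hides an ultraviolet and an infrared pole. For both $p\gg q$ and $p\ll q$, the angular average of the integrand of $Y$ tends to $wB(p)/p^2$, with $w(d)=(6-d)/(2d)$. We therefore cut off both $p$ and $q$ at 1 and separate this term. The remainder has no subdivergence and contributes $\frac43$, by Eq.~(\ref{Y}). The separated term, with both subdivergences subtracted, is
\begin{equation}
\frac{w(d)\rho^2-2w(3)\rho\rho_0}{16\eps^2}=-\rho_0^2\Big[\frac{w(3)}{16\eps^2}+\frac{w'(3)}{8\eps}\Big]+{\cal O}(1).
\end{equation}
It contributes $-w'(3)=\frac13$, so that
\begin{equation}
c_{(d)}=-\frac5{24}n^2 .
\end{equation}
Adding the four classes, we obtain
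\begin{equation}
c_2=\frac{31\pi^2}{768}-\frac13,\qquad c_3=\frac{\pi^2}{768}.
\label{c23}
\end{equation}

\subsection{The four-loop counterterm}
\label{sec:c}

The potential vanishes for $n=0$ and $n=1$. These cases are pure Yang-Mills theory and the electric theory of QCD, whose four-loop divergences are known~\cite{KLRS1,KLRS2}:
\begin{equation}
c(0)=-8\alpha_G,\quad c(1)=-8(\alpha_G+\alpha_M),\qquad
\alpha_G=\frac{43}{96}-\frac{157\pi^2}{6144},\quad \alpha_M=\frac{43}{32}-\frac{491\pi^2}{6144}.
\label{input}
\end{equation}
With Eq.~(\ref{c23}) they fix $c_0=\frac{157}{768}\pi^2-\frac{43}{12}$ and $c_1=\frac{459}{768}\pi^2-\frac{125}{12}$. Adding Eq.~(\ref{ck}), we arrive at
\begin{equation}
c(n)=(n+1)^2\Big[\frac{(5n+157)\pi^2}{768}-\frac{43}{12}\Big].
\label{cn}
\end{equation}
For $\symff$ this is $c(7)=16\pi^2-\frac{688}3$.

It remains to justify the absence of double poles in Eq.~(\ref{dfE}). The two-loop mass counterterm is linear in $n$ and vanishes at $n=1$~\cite{KLRS2}. In units of the pole of $S$, the slope of the self-energy in $n$ receives $-\frac32$ from the scalar sunset, $2$ from the scalar tadpole with a gluon correction, and $-\frac12$ from the tadpole of $\delta D$. The counterterm therefore vanishes for every $n$, in agreement with Ref.~\cite{TD}. By the renormalization group, the four-loop double pole is proportional to it and vanishes too.

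There are three checks on Eq.~(\ref{cn}).

First, for one scalar with potential $\lambda_3(\Tr\,\phi^2)^2$, the invariants per $d_A$ are $\Tr\kappa^3=8(d_A+2)(d_A+8)\lambda_3^3$, $\Tr\kappa^2=12(d_A+2)\lambda_3^2$ and $\kappa_{TT}=5\lambda_3$. Equation~(\ref{ckgen}) then reproduces the three simple poles in Eqs.~(6.9)--(6.11) of Ref.~\cite{KLRS2}.

Second, gauge invariance forbids a divergent gluon mass. At order $n$ its coefficient is $h(3)=-\frac52$ from class (c), plus $w(3)=\frac12$ from class (d), plus $2$ from the scalar tadpole. The sum is zero.

Third, we did not impose the factor $(n+1)^2=({\cal D}-2)^2$. Its appearance takes four relations between our coefficients and those in Eq.~(\ref{input}), two for the rational parts and two for the $\pi^2$ parts. The same factor multiplies the two- and three-loop vacuum diagrams of $\symod$~\cite{ADST,TD}.

\subsection{Soft contribution to the free energy}

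We now restore the masses and couplings. The renormalized vacuum energy of ESYM is
\begin{align}
\frac{f_M}{d_A}={}&-\sum_I\frac{m_I^3}{12\pi}+\frac{\hat g^2}{(4\pi)^2}\Big[\sum_Im_I^2\Big(\log\frac\Lambda{2m_I}+\frac34\Big)+\frac14\sum_{I\ne J}m_Im_J\Big]+\frac{\hat g^4}{(4\pi)^3}F_3\nonumber\\
&+\frac{\hat g^6}{(4\pi)^4}\Big[c(n)\log\frac\Lambda{m_E}+c(0)\log\frac{m_E}{\hat g^2}+{\cal O}(1)\Big].
\label{fM}
\end{align}
The one- and two-loop terms are those of Ref.~\cite{ADST}. The first four-loop logarithm follows from Eq.~(\ref{dfE}). The second comes from momenta below the scalar masses, where only pure Yang-Mills theory remains, and is the same as in QCD~\cite{KLRS1}.

The three-loop term $F_3$ does not enter the $\lambda^3\log\lambda$ coefficient, but it allows a comparison with Ref.~\cite{CKT}. Such diagrams with two masses were also evaluated in Ref.~\cite{TD}. Those with one flavor are given in Ref.~\cite{BN}. Two flavors $I\ne J$ occur in the gluon ring, the basketball, and the figure-eight with a gluon correction. Their sum is
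\begin{equation}
\sum_{I\ne J}\Big[-\frac1{16(d-1)}\int_p\frac{N_IN_J}{p^4}-\frac3{16}\int_pB_IB_J+\frac12G_J\,\delta G_I\Big].
\end{equation}
Here $G_I=\int_k1/(k^2+m_I^2)$, $B_I$ is the massive bubble, and $N_I=(p^2+4m_I^2)B_I+2(d-2)G_I$. The gluon correction to the tadpole is $\delta G_I=(\Lambda/2m_I)^{4\eps}(1+\eps)/[2\eps(4\pi)^2]$.

The divergent parts are standard sunset and basketball integrals, and the rest follow from $B_I=\arctan(p/2m_I)/(4\pi p)$. Let $E=\frac1{2\eps}+3\log\frac\Lambda{2m_J}$ and $L_{I,J}=\log\frac{m_I+m_J}{m_{I,J}}$. After relabeling $I\leftrightarrow J$ under the sum, the three terms are $m_J/(4\pi)^3$ times
\begin{equation}
\frac E8+\frac13-\frac{L_J}4-\frac{m_JL_J}{12m_I},\qquad \frac{3E}8+\frac32-\frac{3L_J}4,\qquad -\frac E2-\frac34-L_I+L_J .
\end{equation}
The poles cancel. Adding the one-flavor diagrams and the chain of three scalar loops gives
\begin{equation}
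F_3=\Big(\frac{89}{24}+\frac{\pi^2}6-\frac{11}6\log2\Big)\sum_Im_I-\sum_I\frac{(\sum_{J\ne I}m_J)^2}{8m_I}+\sum_{I\ne J}m_J\Big(\frac{13}{12}-L_I-\frac{m_JL_J}{12m_I}\Big).
\end{equation}

At $\Lambda\sim T$, each logarithm displayed in Eq.~(\ref{fM}) equals $-\frac12\log x+{\cal O}(1)$. From Eqs.~(\ref{masses}) and~(\ref{gE}),
\begin{equation}
\hat g^2\sum_Im_I^2=\frac{\nu^2\lambda^2T^3}8\Big\{1+\frac x8\Big[(8-\nu)L+\frac{\nu-10}3\log2\Big]\Big\}.
\end{equation}
The four-loop logarithms add $3[c(\nu-1)+c(0)]/(32\nu)$ to the coefficient of $x^3\log x$ in ${\cal F}/{\cal F}_{\rm ideal}$. That coefficient is therefore
\begin{equation}
C(\nu)=\frac{(5\nu^3+152\nu^2+157)\pi^2}{8192\,\nu}-\frac{43(\nu^2+1)}{128\,\nu}+\frac{\nu(\nu-10)}{128}\log2+\frac{3\nu(8-\nu)}{128}L .
\label{Cnu}
\end{equation}
For ${\cal N}=1$ it is $-0.4416+\frac9{32}L$, and for ${\cal N}=2$ it is $-0.6815+\frac38L$. The dependence on $L$ cancels the running of the coupling in the term $\frac{3\nu}{16}x^2\log x$.

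Setting $\nu=8$ and adding Eqs.~(\ref{fE}) and~(\ref{fM}), we find for $\symff$
\begin{align}
\frac{\cal F}{{\cal F}_{\rm ideal}}={}&1-\frac32x+(3+\sqrt2)x^{3/2}\nonumber\\
&+\Big[-\frac{45}{16}-\frac{9\sqrt2}8+\frac32\gamma_E+\frac32\frac{\zeta'(-1)}{\zeta(-1)}-\frac{25}8\log2+\frac32\log x\Big]x^2\nonumber\\
&+\Big[-\frac{123}{32}-\frac{11\sqrt2}{256}-\frac{6+\sqrt2}{64}\pi^2+\frac{528-53\sqrt2}{64}\log2+\frac{84+75\sqrt2}{128}\log(1+\sqrt2)\Big]x^{5/2}\nonumber\\
&+\Big[\frac{12445}{65536}\pi^2-\frac{2795}{1024}-\frac18\log2\Big]x^3\log x+{\cal O}(x^3).
\label{final}
\end{align}
The last line is our main result. Its coefficient is $C(8)\simeq-0.9419$ for every $N_c$. Because the theory is conformal, Eq.~(\ref{final}) also gives the entropy ratio ${\cal S}/{\cal S}_{\rm ideal}$.

\subsection{Comparison at lower orders}

At order $x^2$, Refs.~\cite{ADST,CKT} have $-\frac{21}8$ where we have $-\frac{45}{16}$, which was also the value in the original version of Ref.~\cite{DST}. The difference is the contribution of the $2\eps$ scalars to Eq.~(\ref{fE}). It can be tested against the value $-\frac{369}{128}$ that Ref.~\cite{CKT} obtains in ordinary dimensional regularization, where these scalars are absent.

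That change of scheme amounts to $g^2\to g^2(1+x/48)$ in the gauge vertices and an additional potential $\Tr M^4/(32\pi^2)$, where $M^2$ is the field-dependent vector mass matrix~\cite{MV}. Gauge vertices supply $\frac38$ of the two-loop free energy, and the thermal average of $\Tr M^4$ is $45d_A\lambda^2b_1^2$. The two changes thus add $-\frac3{256}$ and $-\frac{15}{256}$. The total is $-\frac{45}{16}-\frac9{128}=-\frac{369}{128}$, which confirms our value.

At order $x^{5/2}$, the terms with $\pi^2$, $\log2$ and $\log(1+\sqrt2)$ agree with Eq.~(3.1) of Ref.~\cite{CKT}. This tests the coefficients of $\log2$ in $m_E^2$ and $m_S^2$ separately. Our remaining terms are larger by $\frac3{32}(3+\sqrt2)$, and we have not located the origin of this difference. If it were assigned entirely to the masses, it would lower $C(8)$ by $\frac3{32}$.

Two facts support Eq.~(\ref{masses}) as it stands. It reproduces the rational term of QCD at $\nu=2$. In addition, $m_E^2$ depends at leading order only on the gauge coupling, so the change of scheme must shift the part of the $x^{5/2}$ coefficient proportional to $\sqrt2$ by $\sqrt2/32$. The results of Ref.~\cite{CKT} in the two schemes differ by $3\sqrt2/32$ instead.

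\section{Conclusion and Outlook}

We have extended the weak-coupling expansion of the $\symff$ free energy to order $\lambda^3\log\lambda$. The result is Eq.~(\ref{final}), and Eq.~(\ref{Cnu}) gives the corresponding coefficient for the pure ${\cal N}=1$ and ${\cal N}=2$ theories. Both follow from the four-loop counterterm in Eq.~(\ref{cn}), for which the only four-loop input from the literature is Eq.~(\ref{input}).

We have not determined the constant at order $\lambda^3$. It sets the scale of the new logarithm and is needed before this order can improve numerical estimates at moderate coupling. Its nonperturbative part is the same as in QCD. The other parts include the finite four-loop terms of ESYM and the four-loop sum-integrals of $\symod$. The analogous sum-integrals of pure Yang-Mills theory have recently been evaluated~\cite{g6}, which suggests that the full order $\lambda^3$ is within reach.

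\end{document}
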